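\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{firstthm}{Proposition}
\newtheorem{thm}[firstthm]{Theorem}
\newtheorem{prop}[firstthm]{Proposition}
\newtheorem{lemma}[firstthm]{Lemma}
\newtheorem{cor}[firstthm]{Corollary}
\newtheorem{claim}{Claim}
\def\eps{{\varepsilon}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Var}{Var}
\begin{document}

\title{Linkedness in highly connected dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
Connectivity linear in~$k$ forces a graph to be $k$-linked, whereas no amount of strong
connectivity forces a digraph to be $2$-linked. We show that for dense digraphs this failure costs
only an additive constant: every strongly $(100k+c(\eps))$-connected digraph on $n$ vertices whose
in- and outdegrees are all at least~$\eps n$ is $k$-linked. With no degree assumption, strong
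connectivity $100k+o(n)$ suffices. When $n$ is large compared with~$k$, the additive term
$c(\eps)$ can be taken to be polynomial in~$1/\eps$, and it has to be at least logarithmic in~$1/\eps$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Throughout, paths and cycles are directed, and $\delta(D)$ denotes the \emph{minimum degree} of a
digraph~$D$, that is, the least in- or outdegree of any of its vertices. We call $D$
\emph{$m$-connected} if it has more than $m$ vertices and stays strongly connected after the
deletion of any set of fewer than $m$ vertices. A digraph on at least $2k$ vertices is
\emph{$k$-linked} if, however distinct \emph{terminals} $s_1,\dots,s_k,t_1,\dots,t_k$ are chosen,
it contains disjoint paths from $s_i$ to~$t_i$ for $i=1,\dots,k$.

For graphs, linkedness and connectivity agree up to a constant factor. By a theorem of Bollob\'as
and Thomason~\cite{BT}, connectivity $22k$ forces a graph to be $k$-linked, and Thomas and
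Wollan~\cite{TW} replaced $22k$ by~$10k$. Thomassen~\cite{Th80} conjectured that high connectivity
also suffices for digraphs, but later disproved this even for $k=2$ (see~\cite{Th91}).

Positive results for digraphs have since been of three kinds. Firstly, one can assume a very large
minimum degree. K\"uhn and Osthus~\cite{KO} proved Manoussakis' conjecture~\cite{Man} for large
digraphs: if $D$ has order $n\ge 1600k^3$ and $\delta(D)\ge n/2+k-1$, then $D$ is $k$-linked.
This was extended to Hamilton cycles in~\cite{KOY} and to subdivisions in~\cite{FJP}.
Secondly, one can restrict the class of digraphs. Pokrovskiy~\cite{Pok} obtained a linear bound
for tournaments; see \cite{CBYZ,GPS,ZBY,ZY} for refinements and for related classes. Thirdly, one
can allow the paths to overlap. Edwards, Muzi and Wollan~\cite{EMW} showed that high connectivity
suffices if every vertex may be used twice (see also~\cite{LS}).

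Our main result shows that the theorem of Bollob\'as and Thomason does carry over to all digraphs
of linear minimum degree, apart from an additive constant.

\begin{thm}\label{thmmain}
For every $\eps>0$ there is a constant $c(\eps)$ such that for all $k$, every
$(100k+c(\eps))$-connected digraph $D$ with $\delta(D)\ge \eps|D|$ is $k$-linked.
\end{thm}

Note that the coefficient of~$k$ does not depend on~$\eps$, and that no relation between $k$ and
$|D|$ is assumed. The additive term cannot be omitted: it must be at least
$(1/2-o(1))\log_2(1/\eps)$ (see Proposition~\ref{propbest}). The degree condition of~\cite{KO}
implies that $D$ is $2k$-connected. So Theorem~\ref{thmmain} says that if one is prepared to
assume connectivity of the same order of magnitude, then $n/2$ can be replaced by any positive
fraction of~$n$.

Theorem~\ref{thmmain} is the combination of two results. The first gives a polynomial additive
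term when $n$ is large compared with~$k$. Here $\eps$ may tend to~$0$ as a small power of~$1/n$.

\begin{thm}\label{thmsmall}
There is an absolute constant $C$ such that for all $0<\eps\le 1$ and all $k$, every
$(30k+(2/\eps)^C)$-connected digraph $D$ of order $n\ge (2/\eps)^Ck$ with $\delta(D)\ge\eps n$
is $k$-linked.
\end{thm}

The second has no degree condition at all.

\begin{thm}\label{thmlarge}
For every $\gamma>0$ there is an $n_0$ such that whenever $n\ge n_0$ and $k\ge\gamma n$, every
$100k$-connected digraph of order~$n$ is $k$-linked.
\end{thm}

Since one can always increase~$k$, Theorem~\ref{thmlarge} shows that connectivity $100k+o(n)$
forces an arbitrary digraph of order~$n$ to be $k$-linked. To deduce Theorem~\ref{thmmain}, put
$\gamma:=(\eps/2)^C$ and $c(\eps):=\max\{n_0,1/\gamma\}$, and apply Theorem~\ref{thmsmall} if
$k\le\gamma n$ and Theorem~\ref{thmlarge} otherwise.

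For comparison, choosing shortest paths one after another works once the connectivity is a large
multiple of~$\sqrt{kn}$. For fixed~$k$ this is unbounded, and for $k=\gamma n$ it is of order
$k/\sqrt{\gamma}$. We are not aware of any better earlier bound for general digraphs of minimum
degree well below~$n/2$.

Theorem~\ref{thmmain} also yields subdivisions with prescribed branch vertices. If $H$ is a cycle,
the following corollary gives a cycle through $k$ given vertices in a given order, which is the
other problem considered in~\cite{KO}.

\begin{cor}
Let $H$ be a digraph with $k$ edges and no isolated vertices. If $D$ is
$(102k+c(\eps/2))$-connected and $\delta(D)\ge\eps|D|$, then every injection $V(H)\to V(D)$
extends to a subdivision of~$H$ in~$D$.
\end{cor}

Indeed, for each edge of~$H$ pick an outneighbour of the image of its tail and an inneighbour of
the image of its head, so that these $2k$ vertices are distinct and are not branch vertices. Then
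delete the at most $2k$ branch vertices and apply Theorem~\ref{thmmain}.

The difficulty in the proofs is the following. Each pair of terminals is joined by many disjoint
paths, but the paths for one pair may cross all those for another pair, as the rows of a grid cross
its columns. Our main tool (Lemma~\ref{lemroutes}) removes such crossings. It shows that, apart
from steps taken in a prescribed digraph of large minimum degree, essentially all travelling can
be done inside a single subdigraph of maximum indegree one. Two paths in such a subdigraph can
meet only if one contains the first vertex of the other. This makes a random choice of paths
effective, however long they are.

\section{Further work and open problems}\label{open}

Our results do not settle the sparse case. By Proposition~\ref{propbest} there are digraphs of
order~$n$ and connectivity $(1/2-o(1))\log_2 n$ which are not $2$-linked, but we cannot improve
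on the upper bound $O(\sqrt n)$ mentioned above. We believe that connectivity $O(k\log n)$ forces
every digraph to be $k$-linked.

The proof of Theorem~\ref{thmlarge} uses the regularity lemma, so the bound we get on $c(\eps)$
in Theorem~\ref{thmmain} is of tower type. It would be interesting to know whether the term
$o(n)$ in $100k+o(n)$ can be replaced by $n^{1-\alpha}$ for some $\alpha>0$. We have not tried to
optimize the constants $30$ and~$100$. The latter cannot be reduced below~$3$, as the well known
example of $K_{3k-1}$ minus $k$ independent edges shows. Finally, one can ask whether a linear
minimum outdegree is enough in Theorem~\ref{thmmain}. Our proof uses both in- and outdegrees.

\section{Notation and extremal examples}\label{extremal}

We write $|D|$ for the order of~$D$, $uv$ for an edge from $u$ to~$v$, and $N^+_D(v)$, $N^-_D(v)$
for the out- and inneighbourhood of~$v$. A \emph{clique} is a set of vertices joined in both
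directions. For vertex sets $A,B$, we write $A\to B$ if all edges from $A$ to~$B$ are present.
A single vertex counts as a path. We put $[k]:=\{1,\dots,k\}$.

The existence of highly connected digraphs which are not $2$-linked is due to
Thomassen~\cite{Th91}. We give a construction here because we need to control the minimum degree.

\begin{prop}\label{propbest}
For every $r\ge2$ there are arbitrarily large $r$-connected digraphs $D$ with
$\delta(D)\ge |D|/(r^24^{r+1})$ which are not $2$-linked. There is also such a digraph of order
$O(r^34^r)$.
\end{prop}
\begin{proof}
Let $q>r$ and $N:=2^{2r}$. All cliques below are disjoint and have order~$q$. Start with cliques
$K_0,\dots,K_N$. For each $i\in[N]$ let $G_i$ be obtained from an $r\times r$ grid, with its rows
directed from left to right and its columns directed downwards, by replacing each edge $uv$ by a
clique $K$ with $\{u\}\to K\to\{v\}$. Add all edges from $K_{i-1}$ to the first column, from the
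last column to~$K_i$, from $K_i$ to the first row, and from the last row to $K_{i-1}$. By planarity,
\begin{equation}\label{eqcross}
\text{a $K_{i-1}$-$K_i$ path and a $K_i$-$K_{i-1}$ path with interiors in $G_i$ always meet.}
\end{equation}
For every interval $J=[a,a+2^j]\subseteq[0,N]$ with $1\le j\le 2r$ and $2^j\mid a$, add a
\emph{connector}~$w_J$. Let $c$ be the midpoint of~$J$, and let $G_J$ be the union of all $G_i$
with $[i-1,i]\subseteq J$. If $j$ is even, add edges so that $G_J\to\{w_J\}\to K_c$. If $j$ is odd,
add edges so that $K_c\to\{w_J\}\to G_J$. The resulting digraph $D$ satisfies $\delta(D)\ge q-1$
and $|D|\le 2r^2N(q+1)$, which gives the required bounds.

Suppose that we delete fewer than $r$ vertices. No clique is deleted entirely, and each grid keeps
a row and a column. So the $K_i$ still lie in one strong component. Each $G_i$ keeps a connector
of either parity, so its vertices lie in this component too, and hence so do the connectors.
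Thus $D$ is $r$-connected.

Suppose that $D$ contains a $K_0$-$K_N$ path $P$ and a $K_N$-$K_0$ path $Q$ which are disjoint.
Place $K_i$ at position~$i$, $G_i$ at position $i-1/2$, and $w_J$ at the midpoint of~$J$. Call an
edge \emph{rising at~$i$} if it goes from position $x$ to position $y$ with $x\le i-1/2\le y$ and
$x<y$. Define \emph{falling at~$i$} symmetrically. If $[i-1,i]\not\subseteq J$, then no edge at
$w_J$ is rising or falling at~$i$. Moreover, for all $[i-1,i]$ in one half of $J$ no edge at $w_J$
is rising at~$i$, and for all $[i-1,i]$ in the other half no edge at $w_J$ is falling at~$i$.
Starting with $J=[0,N]$, pass repeatedly to the former half if $w_J\in P$ and to the latter half
otherwise. We end with an interval $[i-1,i]$ such that $P$ has no edge at a connector which is
rising at~$i$, and $Q$ has no edge at a connector which is falling at~$i$. So $P$ and $Q$ contain
paths as in~(\ref{eqcross}), a contradiction.
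\end{proof}

\section{Routes and pieces}\label{secroutes}

Let $D$ and $F$ be digraphs on the same vertex set~$V$. We do not assume that $F\subseteq D$: its
edges will stand for connections which can be made in many different ways. Let $L$ be a spanning
subdigraph of $D$ of maximum indegree at most one. A \emph{piece} is a path in $D$ all of whose
edges, except possibly the last one, lie in~$L$. A \emph{route from $A$ to $B$} is a sequence of
pieces $P_1,\dots,P_r$ such that $P_1$ starts in~$A$, $P_r$ ends in~$B$, and for each $t<r$ there
is an edge of $F$ from the last vertex of $P_t$ to the first vertex of~$P_{t+1}$. Pieces which
occur in different routes, or at different places in a route, are regarded as different even if
they are equal as paths.

The proof of the next lemma is an uncrossing argument in the spirit of Lov\'asz's
proof~\cite{Lov} of Edmonds' branching theorem. The point is that $L$ does not depend on $A$ and~$B$.

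\begin{lemma}\label{lemroutes}
Suppose that $D$ is $m$-connected and $\delta(F)>2m$. Then $L$ can be chosen so that for all
$A,B\subseteq V$ with $|A|,|B|\ge m$ there are $m$ routes from $A$ to $B$ such that every vertex
lies in at most three of their pieces.
\end{lemma}
\begin{proof}
Let $V':=\{v':v\in V\}$ be a disjoint copy of~$V$. Given any spanning subdigraph $L$ of~$D$,
consider the network on $V\cup V'$ whose edges are
\[
uv\ \text{ for } uv\in L,\qquad uv'\ \text{ for } u=v\text{ or }uv\in D,\qquad
u'v\ \text{ for } uv\in F.
\]
Each vertex of $V$ has capacity~$1$, and each vertex of $V'$ will have capacity $1$ or~$2$.
A \emph{separation} is a partition $(S,Z,T)$ of $V\cup V'$ such that there is no edge from $S$
to~$T$, $S$ meets~$V'$ and $T$ meets~$V$. Its \emph{order} is the total capacity $\cp(Z)$.
The network is \emph{good} if every separation has order at least~$m$.

Call a separation \emph{$v$-free} if $u'\notin S$ for all $u\in N^-_F(v)$. In this case every
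$u\in N^-_F(v)\setminus T$ satisfies $u\in Z$ or $u'\in Z$, as $uu'$ is an edge. Thus
\begin{equation}\label{eqfree}
|N^-_F(v)\setminus T|\le\cp(Z)\quad\text{for every $v$-free separation }(S,Z,T).
\end{equation}

\begin{claim}\label{clstart}
If $L=D$ and all capacities are~$1$, then the network is good.
\end{claim}

\noindent
Indeed, suppose that $(S,Z,T)$ has order less than~$m$, and let $x'\in S\cap V'$ and
$y\in T\cap V$. Let $Z_0$ be the set of all $v\in V$ with $v\in Z$ or $v'\in Z$. As $|Z_0|<m$, we
can pick $a\in N^+_F(x)\setminus Z_0$, $b\in N^-_F(y)\setminus Z_0$ and an $a$-$b$ path in $D-Z_0$.
Then $x'a\dots bb'y$ is a walk from $S$ to $T$ which avoids~$Z$, a contradiction.

\begin{claim}\label{clstep}
Suppose that the network is good and $v'$ has capacity~$1$. Then we can raise this capacity to~$2$
and delete from $L$ all but at most one of the edges entering~$v$, so that the network stays good.
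\end{claim}

\noindent
Call a separation \emph{tight} if it is $v$-free, has order~$m$ and satisfies $v\in Z$ and
$v'\in S$. Given tight separations $(S_1,Z_1,T_1)$ and $(S_2,Z_2,T_2)$, consider the partitions
\[
(S_1\cap S_2,\,Z_3,\,T_1\cup T_2)\quad\text{and}\quad(S_1\cup S_2,\,Z_4,\,T_1\cap T_2),
\]
where $Z_3$ and $Z_4$ consist of the remaining vertices. Neither has an edge from its first part to
its last part. We have $v'\in S_1\cap S_2$. Since $|N^-_F(v)|>2m$, it follows from~(\ref{eqfree})
that $T_1\cap T_2$ meets~$V$. So both partitions are separations. Counting the contribution of each
vertex gives $\cp(Z_3)+\cp(Z_4)=\cp(Z_1)+\cp(Z_2)=2m$. Thus both have order exactly~$m$, and so
the first one is tight.

Hence if there is a tight separation, then there is one, $(S_0,Z_0,T_0)$ say, such that
$S_0\subseteq S$ for every tight separation $(S,Z,T)$. Some $u\in S_0$ sends an edge to~$v$, since
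otherwise moving $v$ to $T_0$ would give a separation of order $m-1$. As our separation is
$v$-free, we have $u\in V$ and so $uv\in L$. We keep $uv$ and delete all other edges of $L$
entering~$v$. If there is no tight separation, we delete all of them.

Suppose that the new network has a separation $(S,Z,T)$ of order less than~$m$. It cannot be a
separation of the old network, so some deleted edge $wv$ has $w\in S$ and $v\in T$. In particular
$(S,Z,T)$ is $v$-free, and so $|T\cap V|\ge2$ by~(\ref{eqfree}). Therefore
$(S,Z\cup\{v\},T\setminus\{v\})$ is a separation of the old network. Its order is at least~$m$,
so $Z$ has capacity exactly $m-1$ in both networks. This implies that $v'\notin Z$. As $wv'$ is an
edge, we get $v'\in S$. So $(S,Z\cup\{v\},T\setminus\{v\})$ is tight. But then $u\in S$, and the
edge $uv$ which we kept goes from $S$ to~$T$. This contradiction proves Claim~\ref{clstep}.

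\medskip

Start with the network of Claim~\ref{clstart} and apply Claim~\ref{clstep} to each $v\in V$ in
turn. We obtain a good network in which $L$ has maximum indegree at most one. Given $A$ and~$B$,
let $B':=\{b':b\in B\}$. Suppose that a set $Z$ with $\cp(Z)<m$ meets all $A$-$B'$ paths. Let $S$ be
the set of vertices reachable from $A\setminus Z$ by a path avoiding~$Z$, and let $T$ consist of
the remaining vertices outside~$Z$. There are $a\in A$ and $b\in B$ with $a,a',b,b'\notin Z$. Then
$a'\in S$ and $b'\in T$, and hence $b\in T$. So $(S,Z,T)$ is a separation of order less than~$m$,
which is impossible.

By the max-flow min-cut theorem there are thus $m$ paths from $A$ to $B'$ which together respect
the capacities. Delete their edges from $V'$ to~$V$. Each remaining segment has the form
$x_1\dots x_jy'$. It yields the piece $x_1\dots x_jy$, or the piece $x_1\dots x_i$ if $y=x_i$ for
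some~$i$. This gives $m$ routes, and a vertex $v$ lies in at most $\cp(v)+\cp(v')=3$ pieces.
\end{proof}

We say that a piece $P'$ \emph{blocks} a different piece~$P$ if it contains the first or the last
vertex of~$P$. Given a family of pieces with weights $w(P)\ge0$, the \emph{load} of a vertex is the
total weight of the pieces containing it. The following way of exploiting endvertices is familiar
from the scheduling of split intervals~\cite{BHNSS}.

\begin{lemma}\label{lemselect}
Suppose that all loads are at most~$1/4$. Select each piece $P$ independently with probability
$w(P)$, and say that $P$ \emph{survives} if it is selected and no selected piece blocks it. Then
the surviving pieces are disjoint. Moreover, the pieces blocking any given $P$ have total weight
at most~$1/2$, and so $P$ survives with probability at least $w(P)/2$.
\end{lemma}
\begin{proof}
Suppose that two pieces share a vertex which is not the last vertex of either. Follow both pieces
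backwards from this vertex. As $L$ has maximum indegree at most one, they coincide until one of
them reaches its first vertex. So of any two pieces which meet, one blocks the other. The second
assertion follows by adding the loads of the endvertices of~$P$.
\end{proof}

\section{Proof of Theorem~\ref{thmsmall}}\label{secsmall}

We will show that if $C_0$ is a sufficiently large absolute constant and both $k$ and $n/k$ are at
least $(2/\eps)^{C_0}$, then every $30k$-connected digraph $D$ of order $n$ with
$\delta(D)\ge\eps n$ is $k$-linked. This implies the theorem with $C:=2C_0+6$, since a smaller $k$
can be increased to $\lceil(2/\eps)^{C_0}\rceil$.

Put $\beta:=\eps^{14}/10^7$. A \emph{hub} is a pair $(Y,X)$ of vertex sets of size at least
$\beta n$ such that for all distinct $y\in Y$ and $x\in X$ there are at least $\beta n$ internally
disjoint $y$-$x$ paths of length~$4$. We find hubs by dependent random choice (see~\cite{FS}).

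\begin{claim}\label{clhubs}
There are hubs $(Y_1,X_1),\dots,(Y_M,X_M)$ with $M\le 8/\eps^2$ such that
$\bigcup_hY_h=\bigcup_hX_h=V(D)$.
\end{claim}

\noindent
Let $\alpha:=\eps^3/8$ and $\theta:=\alpha^2\eps^2/8$. Call a pair $(p,p')$ of vertices
\emph{poor} if $|N^+_D(p)\cap N^-_D(p')|<\theta n$. Let $U$ be any set of at least $\eps n/2$
vertices. For a uniformly random vertex~$z$ put $P:=N^-_D(z)\cap U$ and $P':=N^+_D(z)$, and let $b$
be the number of poor pairs in $P\times P'$. Then $\E|P|\ge\eps^2n/2$ and $\E b\le\theta n^2$. So
we can fix $z$ such that $|P|-\eps^2b/(4\theta n)\ge\eps^2n/4$. This gives
\[
|P|\ge\eps^2n/4\qquad\text{and}\qquad b\le4\theta n^2/\eps^2=\alpha^2n^2/2.
\]
Let $Y$ consist of the vertices with at least $\alpha n$ outneighbours in~$P$, and let $X$ consist
of those with at least $\alpha n$ inneighbours in~$P'$. At least $2\alpha n^2$ edges end in~$P$,
and at least as many start in~$P'$. Thus $|Y|,|X|\ge\alpha n$. For distinct $y\in Y$ and $x\in X$
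there are at least $\alpha^2\theta n^3/2>18\beta n^3$ walks of length~$4$ from $y$ to~$x$. At most
$9n^2\le9\beta n^3$ of them are not paths, and any vertex is an inner vertex of at most $3n^2$ of
them. So we can choose $\beta n$ internally disjoint paths greedily, and $(Y,X)$ is a hub.

As long as some vertex has at least $\eps n/2$ outneighbours outside all the sets $P$ found so far,
apply this with $U$ being the set of these outneighbours. The sets $P$ are disjoint, so we stop
after at most $4/\eps^2$ steps. Every vertex then has at least $(\eps n/2)(\eps^2/4)=\alpha n$
outneighbours in one of the sets~$P$, and so lies in one of the sets~$Y$. Repeating the argument
with all edges reversed proves Claim~\ref{clhubs}.

\medskip

Fix the terminals and let $G$ be obtained from $D$ by deleting them. So $G$ is $m$-connected, where
$m:=28k$. Let $F$ be the digraph on $V(G)$ in which $yx$ is an edge if $y\ne x$ and
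$(y,x)\in Y_h\times X_h$ for some~$h$. Then $\delta(F)\ge\beta n-2k-1>2m$. Apply
Lemma~\ref{lemroutes} to $G$ and~$F$.

Assign to each pair $(s,t)$ which we have to link a \emph{class} $(i,j)\in[M]^2$ with $s\in Y_i$ and
$t\in X_j$. Let $k_{ij}$ be the number of pairs of class $(i,j)$. For each class take $m$ routes
from $X_i\cap V(G)$ to $Y_j\cap V(G)$ as in Lemma~\ref{lemroutes}.

Our next aim is to sort the pieces of a given class into a small number of sets of interchangeable
pieces. For each edge of $F$ used by one of the routes, choose a hub which gives rise to it. Form
a multidigraph on $[M]\cup\{\sigma,\tau\}$ with one edge for each piece. This edge goes from the
hub preceding the piece on its route (or from~$\sigma$ if there is none) to the hub following it
(or to~$\tau$). These edges form a $\sigma$-$\tau$ flow of value~$m$. Repeatedly take a
$\sigma$-$\tau$ path $I$ and remove as many edge-disjoint parallel copies of it as possible, $m_I$
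say. Each step exhausts the edges between some ordered pair of vertices. So we obtain at most
$(M+1)^2$ paths~$I$, which we call \emph{itineraries}, and $\sum_Im_I=m$. Each of the at most $M+1$
edges of $I$ corresponds to a set of $m_I$ pieces, which we call a \emph{pool} of~$I$. Discard all
pieces which lie in no pool.

Give every piece of class $(i,j)$ the weight
\[
w_{ij}:=\frac1m\Bigl(2k_{ij}+\frac{k}{10M^2}\Bigr).
\]
All loads are at most $3\sum_{i,j}w_{ij}=6.3/28<1/4$. The total weight $W$ of all pieces is at most
$(M+1)m\sum_{i,j}w_{ij}\le5Mk$.

We now discard two further kinds of pieces. Firstly, we discard those with more than $n/\sqrt k$
vertices. By the bound on the loads, their total weight is at most $\sqrt k/4$. Secondly, we
discard each piece which blocks pieces of total weight more than~$\sqrt k$. By
Lemma~\ref{lemselect}, the sum of $w(P)w(P')$ over all pairs where $P'$ blocks $P$ is at most $W/2$.
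So the pieces of the second kind have total weight at most $W/(2\sqrt k)$. Altogether we lose weight
at most $3M\sqrt k$. Select the remaining pieces at random as in Lemma~\ref{lemselect}.

\begin{claim}\label{clpools}
With probability at least $2/3$, for every class $(i,j)$ and each of its itineraries~$I$, every
pool of $I$ contains at least $w_{ij}m_I/2-2k^{7/8}$ surviving pieces.
\end{claim}

\noindent
Fix a pool. Let $N$ be the number of its selected pieces. Let $K$ be the number of pairs $(P,P')$ of
selected pieces such that $P$ lies in the pool and $P'$ blocks~$P$. At least $N-K$ pieces of the
pool survive. We have $\E K\le\E N/2$, and so
\[
\E(N-K)\ge(w_{ij}m_I-3M\sqrt k)/2\ge w_{ij}m_I/2-k^{7/8}.
\]
Clearly $\Var N\le W$. The indicator variables of two pairs counted by $K$ are independent unless
the pairs share a piece. For any piece, the pieces which block it or are blocked by it have total
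weight at most $\sqrt k+1/2$. Hence
\[
\Var K\le\bigl(2+4(\sqrt k+1/2)\bigr)\E K\le4\sqrt k\,W,
\]
and so $\Var(N-K)\le10\sqrt k\,W\le50Mk^{3/2}$. By Chebyshev's inequality, the pool violates the
claim with probability at most $50Mk^{-1/4}$. There are at most $M^2(M+1)^3$ pools, so the claim
follows as $C_0$ is large.

\medskip

Call a pair $(y,x)$ of distinct vertices \emph{relevant} if it lies in some $Y_h\times X_h$ and
each of $x,y$ is a terminal or an endvertex of a piece.

\begin{claim}\label{clfree}
With probability at least $2/3$, for every relevant pair $(y,x)$ there are at least $\beta n/8$
internally disjoint $y$-$x$ paths of length~$4$ whose interiors avoid all selected pieces.
\end{claim}

\noindent
Fix $b:=\lceil\beta n\rceil$ internally disjoint $y$-$x$ paths of length~$4$, and let $U$ be the set
of their $3b$ inner vertices. The sum of $|V(P)\cap U|$ over all selected $P$ is a sum of
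independent random variables with values in $[0,n/\sqrt k]$, and its mean is at most $3b/4$. By the
Chernoff bound it exceeds $7b/8$ with probability at most $\exp(-\beta\sqrt k/144)$. There are at
most $M^2(M+1)m$ pieces and thus at most $(120M^3k)^2$ relevant pairs. Again the claim follows as
$C_0$ is large.

\medskip

Fix an outcome which satisfies Claims~\ref{clpools} and~\ref{clfree}. For an itinerary~$I$, let
$q_I$ be the least number of surviving pieces in any of its pools. Summing over the itineraries of
class $(i,j)$ gives
\[
\sum_Iq_I\ge k_{ij}+\frac{k}{20M^2}-2(M+1)^2k^{7/8}\ge k_{ij}.
\]
So we can assign to each pair $(s,t)$ an itinerary of its class, together with one surviving piece
from each pool of this itinerary, in such a way that no piece is used twice. All these pieces are
disjoint. To link $s$ to~$t$, it remains to join $s$ to its first piece, each piece to the next
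one, and the last piece to~$t$. Altogether we have to join at most $k(M+2)$ pairs of vertices, all
of which are relevant. Since $\beta n/8>3k(M+2)+2k$, Claim~\ref{clfree} allows us to do this
greedily, by paths whose interiors avoid each other, the pieces and the terminals. This completes
the proof of Theorem~\ref{thmsmall}.

\medskip

Note that this proof gives a randomized polynomial time algorithm, even if $k$ is part of the
input. Indeed, the hubs can be found by trying all vertices~$z$, and the edge to be kept in
Claim~\ref{clstep} can be found by maximum flow computations. In contrast, without a degree
condition the problem of linking two pairs is NP-complete for any fixed connectivity~\cite{Th91}.

\section{Proof of Theorem~\ref{thmlarge}}\label{seclarge}

When $k$ is linear in~$n$, there may be no room for the paths of length~$4$ used above. Instead, we
join consecutive pieces by single edges inside regular pairs. Recall that the edges from a set $A$
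to a disjoint set $B$ form an \emph{$\eta$-regular pair} if, for all $A'\subseteq A$ and
$B'\subseteq B$ with $|A'|\ge\eta|A|$ and $|B'|\ge\eta|B|$, the density of the edges from $A'$ to
$B'$ differs from that of the edges from $A$ to $B$ by at most~$\eta$. We need the regularity lemma
for digraphs of Alon and Shapira~\cite{AS} in its degree form (see e.g.~\cite{KKO}), and a theorem
of Kahn~\cite{Kahn}.

\begin{lemma}\label{lemreg}
For all $\eta,d>0$ there is an $M_0$ such that every sufficiently large digraph $G$ has a vertex
partition $V_0,V_1,\dots,V_M$ and a spanning subdigraph $G'$ with the following properties. We have
$M\le M_0$ and $|V_0|\le\eta|G|$. The \emph{clusters} $V_1,\dots,V_M$ have equal size and span no
edges of~$G'$. Each in- and outdegree in $G'$ is at most $(d+\eta)|G|$ smaller than in~$G$. For
distinct $a,b\in[M]$, the edges of $G'$ from $V_a$ to $V_b$ form an $\eta$-regular pair whose
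density $d_{ab}$ is either $0$ or at least~$d$.
\end{lemma}

A \emph{fractional matching} in a hypergraph assigns nonnegative weights to the edges so that the
edges containing any one vertex have total weight at most~$1$.

\begin{thm}\label{thmkahn}
For all $h\in\mathbb{N}$ and $\xi>0$ there is an $\alpha>0$ with the following property. Suppose
that a hypergraph whose edges have size at most $h$ has a fractional matching of total weight~$W$,
in which the edges containing any two given vertices have total weight at most~$\alpha$. Then it
has a matching of size at least $(1-\xi)W$.
\end{thm}

Let $D$ be a $100k$-connected digraph of order~$n$, where $k\ge\gamma n$ and $n$ is large. In
particular $\gamma<1/100$. Put
\[
\rho:=(\gamma/2)^{1/\gamma},\qquad\xi:=\gamma\rho/4,\qquad\ell:=\lceil6/\gamma\rceil,\qquad
d:=\gamma/(4\ell^2),
\]
and choose $\eta>0$ so small that $\zeta:=20\eta/d^2$ satisfies $8(\ell+1)\zeta\le\xi$. The
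constants implicit in the $O(\cdot)$ notation below depend only on~$\gamma$. Fix the terminals
$s_1,\dots,s_k,t_1,\dots,t_k$.

\begin{claim}\label{clreserve}
There is a set $R$ of at most $k$ non-terminals such that any at most $4\xi k$ of the pairs
$(s_i,t_i)$ can be linked by disjoint paths whose interiors lie in~$R$.
\end{claim}

\noindent
Indeed, include each non-terminal in $R$ independently with probability $\gamma/2$. For each $i$
there are $98k$ internally disjoint $s_i$-$t_i$ paths which avoid the other terminals. At most
$\gamma n\le k$ of them have more than $1/\gamma$ inner vertices. By the Chernoff bound, with
positive probability $|R|\le k$ and for every $i$ at least $\rho k$ of the remaining paths have
their interior in~$R$. Then any $\gamma\rho k=4\xi k$ pairs can be linked greedily.

\medskip

So it suffices to link all but $4\xi k$ of the pairs in $D-R$. Delete $R$ and the terminals, apply
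Lemma~\ref{lemreg}, and let $G$ be the digraph which remains after also deleting~$V_0$. Let $q$ be
the size of the clusters, so $1/q=O(1/n)$. The digraph $G$ is $96k$-connected. Let $F$ consist of
all edges from $V_a$ to $V_b$, for all $a,b$ with $d_{ab}>0$. Then
$\delta(F)\ge97k-(d+2\eta)n>80k$. Apply Lemma~\ref{lemroutes} to $G$ and $F$ with $m:=40k$.

Let $S_i$ be the set of those outneighbours of $s_i$ which lie in a cluster containing at least
$dq$ outneighbours of~$s_i$. Define $T_i$ in the same way, using the inneighbours of~$t_i$. Then
$|S_i|,|T_i|\ge96k-dn\ge90k$.

This time a \emph{class} is a pair $(a,b)\in[M]^2$. For each class take $m$ routes as in
Lemma~\ref{lemroutes}, from the outneighbourhood of $V_a$ in $F$ to the inneighbourhood of $V_b$
in~$F$. Discard those routes whose pieces have more than $\ell$ vertices in total. There are at most
$3n/\ell\le k/2$ of these in each class. Given a class, integers $t\le r\le\ell$ and a cluster,
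consider the $t$th pieces of all those routes of the class which consist of exactly $r$ pieces.
The ones which start in the cluster form a \emph{group}, and so do the ones which end in it. As long
as some nonempty group has fewer than $dq$ members, discard the routes containing its members. This
costs at most $2\ell^2Mdq\le k/2$ routes in each class. So every class retains at least $39k$
routes, and every nonempty group has at least $dq$ members.

From now on, the pieces are those of the remaining routes, together with one additional
single-vertex piece for each vertex of~$G$. We view $S_i$ and $T_i$ as sets of these additional
pieces. Each piece has at most $\ell$ vertices, and each vertex lies in at most $3M^2+1$ pieces.

\begin{claim}\label{clkernel}
Suppose that $d_{ab}>0$. Let $\Y$ be a family of pieces ending in $V_a$ and let $\X$ be a family of
pieces starting in~$V_b$. Suppose that each family has at least $dq$ members and covers no vertex
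more than three times. Then there is a function $f\colon\Y\times\X\to[0,1/d]$ whose row and column
averages are all at most~$1$ and whose overall average is at least $1-4\zeta$, such that
$f(P,P')>0$ only if $G'$ has an edge from the last vertex of $P$ to the first vertex of~$P'$.
\end{claim}

\noindent
Call $P$ and $P'$ \emph{adjacent} if there is such an edge. The multiset of first vertices of the
members of $\X$ is the sum of three subsets of~$V_b$. Apply regularity to those of the three which
have size at least~$\eta q$. This shows that for all but at most $18\eta q\le\zeta d|\Y|$ members
of~$\Y$, the number of adjacent members of $\X$ differs from $d_{ab}|\X|$ by at most
$\eta|\X|+3\eta q\le\zeta d_{ab}|\X|$. The same holds with $\X$ and $\Y$ interchanged. Let $f$ equal
$1/((1+\zeta)d_{ab})$ on all adjacent pairs in which neither member is exceptional, and $0$
elsewhere. There are at least $(1-3\zeta)d_{ab}|\Y||\X|$ such pairs, and the claim follows.

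\medskip

For each $i\in[k]$ we now define a random process, which either fails or produces pieces
$P_0,\dots,P_{r+1}$ that form a walk from $S_i$ to $T_i$ in~$G$. Choose $a$ with probability
$|S_i\cap V_a|/|S_i|$, and independently choose $b$ with probability $|T_i\cap V_b|/|T_i|$. Let
$m_r$ be the number of routes of class $(a,b)$ with exactly $r$ pieces, and choose $r$ with
probability proportional to~$m_r$.

For $0\le t\le r$, each of these $m_r$ routes determines a pair $(\Y,\X)$ as follows. The family
$\Y$ is the group of $t$th pieces which end in the same cluster as the $t$th piece of the route.
The family $\X$ is the group of $(t+1)$th pieces which start in the same cluster as its $(t+1)$th
piece. For $t=0$ we take $\Y:=S_i\cap V_a$ instead, and for $t=r$ we take $\X:=T_i\cap V_b$.
Claim~\ref{clkernel} applies to every such pair. Let $\pi_t(\Y,\X)$ be the proportion of the $m_r$
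routes which determine $(\Y,\X)$, and put $\pi_t(\Y):=\sum_\X\pi_t(\Y,\X)$.

Choose $P_0$ uniformly from $S_i\cap V_a$. Given $P_t\in\Y$ with $t\le r$, choose $\X$ with
probability $\pi_t(\Y,\X)/\pi_t(\Y)$. Then let $P_{t+1}$ be the piece $P\in\X$ with probability
$f(P_t,P)/|\X|$, where $f$ is the function which Claim~\ref{clkernel} gives for $(\Y,\X)$. With the
remaining probability the process fails.

\begin{claim}\label{clprocess}
The process fails with probability at most $\xi/2$. If $\omega(P)$ denotes the expected total number
of times that $P$ is chosen in the $k$ processes, then all loads with respect to $\omega$ are at
most~$1/10$.
\end{claim}

\noindent
Condition on $a$, $b$ and~$r$. We show by induction on $t\le r$ that each member of each $\Y$ is
chosen as $P_t$ with probability at most $\pi_t(\Y)/|\Y|$. This holds for $t=0$, and for $t\ge1$
the bound equals $1/m_r$. Suppose that it holds for~$t$. Since the column averages of $f$ are at
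most~$1$, each member of $\X$ is chosen as $P_{t+1}$ with probability at most
$\sum_\Y\pi_t(\Y,\X)/|\X|$. This equals $1/m_r$ if $t<r$, as required, and it equals
$1/|T_i\cap V_b|$ if $t=r$. Moreover, the process fails in this step with probability at most
$\sum_{\Y,\X}\pi_t(\Y,\X)\cdot4\zeta=4\zeta$. As there are at most $\ell+1$ steps, this proves the
first assertion.

Averaging over $r$ shows that, given the class, each piece of each of its routes is chosen with
probability at most $1/(39k)$. Also, each of $P_0$ and $P_{r+1}$ equals a given vertex with
probability at most $1/(90k)$. So every load is at most $3/39+2/90<1/10$. This proves
Claim~\ref{clprocess}.

\medskip

Whatever has happened before, any given piece is chosen next with probability at most
$1/(d^2q)=O(1/n)$. Thus
\begin{equation}\label{eqspread}
\parbox{0.8\textwidth}{each process chooses a given piece with probability $O(1/n)$, and two given
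pieces with probability $O(1/n^2)$.}
\end{equation}
Call two pieces \emph{close} if some piece (possibly one of the two) meets them both. Every piece is
close to $O(1)$ pieces. Call a sequence $\sigma=(P_0,\dots,P_{r+1})$ \emph{proper} if no two of its
terms are close, and let $p_i(\sigma)$ be the probability that the $i$th process produces~$\sigma$.
Each step creates a close pair with probability $O(1/n)$. So by Claim~\ref{clprocess}, the sum of
$p_i(\sigma)$ over all proper $\sigma$ is at least $1-\xi$.

Now apply Lemma~\ref{lemselect} with the weights $w(P):=2\omega(P)+1/(20(3M^2+1))$, for which all
loads are at most~$1/4$. Let $\chi_P$ be the indicator variable of the event that $P$ survives. Then
$\E\chi_P\ge\omega(P)$ and $1/\E\chi_P=O(1)$. Note that $\chi_P$ depends only on the selection of
the pieces which meet~$P$, and that these sets of pieces are disjoint for pieces which are not close.

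Consider the hypergraph whose vertices are the elements of $[k]$ and the pieces. For each $i$ and
each proper~$\sigma$ it has an edge consisting of $i$ and the terms of~$\sigma$. We give this edge
the weight
\[
g(i,\sigma):=p_i(\sigma)\prod_{P\in\sigma}\frac{\chi_P}{\E\chi_P},
\]
adding the weights of edges which coincide. By independence $\E g(i,\sigma)=p_i(\sigma)$, and we
always have $g(i,\sigma)=O(p_i(\sigma))$. Write $g(x)$ for the total weight of the edges containing
a vertex~$x$ of the hypergraph.

\begin{claim}\label{clconc}
For every $x$, the probability that $g(x)>1+\xi$ is $O(1/n)$.
\end{claim}

\noindent
Suppose first that $x=i\in[k]$. Then $\E g(i)\le1$. The weights $g(i,\sigma)$ and $g(i,\sigma')$ are
independent unless a term of $\sigma$ is close to a term of~$\sigma'$. For fixed~$\sigma$, the sum
of $p_i(\sigma')$ over all such $\sigma'$ is $O(1/n)$ by~(\ref{eqspread}). So $\Var g(i)=O(1/n)$, and
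we can apply Chebyshev's inequality.

Next suppose that $x$ is a piece~$P$. Let $g^*(P)\ge g(P)$ be obtained by replacing $\chi_P$ by~$1$
in each summand of~$g(P)$. Then $\E g^*(P)\le\omega(P)/\E\chi_P\le1$. The summands for $(i,\sigma)$
and $(i',\sigma')$ are independent unless $\sigma'$ contains a piece $P'\ne P$ which is close to a
term of $\sigma$ other than~$P$. For fixed $(i,\sigma)$ there are $O(1)$ choices for~$P'$. So
by~(\ref{eqspread}) the sum of $p_{i'}(\sigma')$ over all such $(i',\sigma')$ is
$k\cdot O(1/n^2)=O(1/n)$. Hence $\Var g^*(P)=O(\omega(P)/n)=O(1/n)$, and Claim~\ref{clconc} follows.

\medskip

The hypergraph has $O(n)$ vertices, and $g(x)=O(1)$ always holds. So if we delete all edges which
contain a vertex $x$ with $g(x)>1+\xi$, then the expected loss in weight is $O(1)$. Thus there is an
outcome in which the remaining edges have total weight at least $(1-2\xi)k$. Dividing the weights by
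$1+\xi$ gives a fractional matching of total weight at least $(1-3\xi)k$. Its edges have size at
most $\ell+3$, and by~(\ref{eqspread}) those containing any two given vertices have total weight
$O(1/n)$. So Theorem~\ref{thmkahn} yields a matching of at least $(1-4\xi)k$ edges of positive
weight.

All pieces in these edges survive, so they are disjoint by Lemma~\ref{lemselect}. Hence each edge
$(i,\sigma)$ of the matching gives an $s_i$-$t_i$ path whose interior lies in~$G$, and these paths
are disjoint. The remaining pairs can be linked through~$R$ by Claim~\ref{clreserve}. This
completes the proof of Theorem~\ref{thmlarge}, and thus of Theorem~\ref{thmmain}.

\end{document}
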